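\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cW{\mathcal W}
\def\dive{\mathrm{div}}
\def\eps{\varepsilon}
\def\de{\delta}
\def\into{\int_\Omega}
\def\jy{\langle y\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[State constraints in arbitrary domains]{Ergodic Mean Field Games with state constraints: arbitrary domains and sharp boundary behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the second-order ergodic mean field game with Hamiltonian $|\nabla u|^p$ in which the agents must remain in a bounded domain. For $1<p\le2$ an equilibrium exists in every bounded domain, and it is unique for monotone couplings. For each $p>2$ there are domains without equilibria. In $C^1$ domains the game is well posed for all $p>1$. If the normal is Dini continuous, the density divided by the $p'$-th power of the distance extends to a positive continuous function up to the boundary. An explicit asymptotic formula shows, for every $p>1$, that the Dini condition cannot be removed.
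\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG), which originate in the works of Lasry and Lions \cite{LL} and of Huang, Caines and Malham\'e \cite{HCM}, describe Nash equilibria among a continuum of small agents. In many models the agents may not leave a given domain $\Omega\subset\R^n$. For deterministic dynamics we refer to \cite{CCC}. In the presence of a Brownian noise, the constraint can only be enforced by an unbounded drift. The resulting control problem was studied by Lasry and Lions \cite{LL-SC}, and the ergodic game by Sardarli \cite{Sa} and by Porretta and Ricciardi \cite{PR}. Graber and Rosengartner \cite{GR} extended the analysis to games of controls. These three papers require a $C^2$ boundary and a Hamiltonian of at most quadratic growth. Here we investigate how far these two restrictions are needed.

Let us describe the model. Fix $p>1$, and set $q=p'=\frac p{p-1}$ and $\ell(a)=(p-1)p^{-q}|a|^q$. An agent moves according to
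\begin{equation}\label{dyn}
dX_t=a_t\,dt+\sqrt2\,dB_t,\qquad X_0=x\in\Omega .
\end{equation}
A progressively measurable, locally integrable control $(a_t)$ is \emph{admissible} if almost surely $X_t\in\Omega$ for all $t$. An \emph{admissible feedback} is a field $a\in C(\Omega;\R^n)$ such that $a_t=a(X_t)$ is admissible for every starting point. Given $f\in L^\infty(\Omega)$, the cost is
$$
J(x,a;f)=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\big(\ell(a_t)+f(X_t)\big)\,dt .
$$
An \emph{equilibrium} for a coupling $F$ is a pair $(\alpha,m)$, where $\alpha$ is an admissible feedback with invariant probability density $m$, and $\alpha$ minimizes $J(x,\cdot\,;F(\cdot,m))$ among admissible controls for every $x$. Allowing only feedbacks as competitors, as in \cite{PR}, gives the same notion (Remark \ref{rem:feed}). The associated system is
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+|\nabla u|^p+\lambda=F(x,m)&\text{in }\Omega,\\
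-\Delta m+\dive(m\alpha)=0&\text{in }\Omega,\\
\alpha=-p|\nabla u|^{p-2}\nabla u,\qquad \into m\,dx=1 .
\end{cases}
\end{equation}

Let $d$ be the distance to $\partial\Omega$ and $\nu$ the outward normal. The main theorem of \cite{PR} assumes that $\partial\Omega\in C^2$, that $p\le2$, and that $F(\cdot,m)$ is bounded in $W^{1,\infty}(\Omega)$. It gives a solution with $u\to+\infty$ at $\partial\Omega$, unique for monotone $F$, such that $C_1d^q\le m\le C_2d^q$, $m\in C^{1,\gamma}(\overline\Omega)$ and $\alpha=-q\nu/d+O(1)$.

Our first result removes every assumption on the boundary, and finds the exact range of $p$ in which this is possible. We denote by $w(x)$ the expected exit time of $x+\sqrt2B_t$ from $\Omega$. The coupling need only be bounded and measurable in $x$; see \eqref{F} and \eqref{mon} below.

\begin{thm}\label{main1}
Let $\Omega\subset\R^n$ be any bounded connected open set, and let $F$ satisfy \eqref{F}.

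\smallskip
(i) For every $p>1$, system \eqref{mfg} has a solution, with $u\in W^{2,r}_{loc}(\Omega)$ and $0<m\in W^{1,r}_{loc}(\Omega)$ for all $r<\infty$, such that $\lambda=\inf_aJ(x,a;F(\cdot,m))$ for all $x\in\Omega$.

\smallskip
(ii) If $1<p\le2$, this solution can be chosen so that $(\alpha,m)$ is an equilibrium and $u\ge-\log w-C$. If $F$ also satisfies \eqref{mon}, the equilibrium is unique.

\smallskip
(iii) In contrast, for every $p>2$ and $n\ge2$ there is a bounded domain in which no coupling satisfying \eqref{F} admits an equilibrium.
\end{thm}

The second result holds for all exponents and concerns the boundary behavior. Let $\Omega$ be of class $C^1$, and let $\omega$ be a bounded concave modulus of continuity such that $|\nu(x)-\nu(y)|\le C\omega(|x-y|)$ on $\partial\Omega$. We write $\bar x$ for any nearest boundary point to $x$, and for $\beta>0$ we set
\begin{equation}\label{sigma}
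\sigma_\beta(t)=\beta\int_1^\infty\omega(ts)\,s^{-1-\beta}\,ds .
\end{equation}
Thus $\sigma_\beta(t)\to0$ as $t\to0$, and $\sigma_\beta(t)=O(t^\gamma)$ if $\omega(t)=O(t^\gamma)$ with $\gamma<\beta$.

\begin{thm}\label{main2}
Let $p>1$, let $\Omega$ be a bounded $C^1$ domain, and let $F$ satisfy \eqref{F}. Then an equilibrium exists, and it is unique under \eqref{mon}. Every equilibrium comes from a solution of \eqref{mfg} and has the following properties.

\smallskip
(i) For $0<\beta<\min\{1,q-1\}$, both $\alpha(x)$ and $\nabla m(x)/m(x)$ are equal to
$$
-\frac q{d(x)}\Big[\nu(\bar x)+O\big(\sigma_\beta(d(x))\big)\Big].
$$
Moreover $m=d^{\,q+o(1)}$ as $d\to0$, $m\in C^{1,\gamma}(\overline\Omega)$ for some $\gamma>0$, and $u\in L^1(dm)$.

\smallskip
(ii) If $\int_0^1\omega(t)\frac{dt}t<\infty$, then $m/d^{\,q}$ extends to a continuous, strictly positive function on $\overline\Omega$, and $m^{1/q}\in C^1(\overline\Omega)$.

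\smallskip
(iii) Suppose instead that $n\geq 2$, that $\int_0^1\omega(t)\frac{dt}t=\infty$, and that $\omega(2t)/\omega(t)\to1$ as $t\to0$. If $\Omega$ coincides near the origin with $\{x_n>\iota\int_0^{|x_1|}\omega(s)ds\}$, where $\iota=\pm1$, then as $t\to0$
$$
\log\frac{m(te_n)}{t^q}\sim-\iota\,\kappa\int_t^1\frac{\omega(s)}s\,ds,\qquad
\kappa=\frac{2p\int_0^\pi\sin^{2q-2}\theta\,d\theta}{\int_0^\pi\sin^q\theta\,d\theta\,\int_0^\pi\sin^{q-2}\theta\,d\theta}.
$$
\end{thm}

Domains as in (iii) are obtained by deforming a flat portion of a smooth boundary. Hence, for every $p>1$, each of the two bounds $C_1d^q\le m\le C_2d^q$ may fail when $\omega(t)=1/|\log t|$ near $0$.

For $p<2$ and $\partial\Omega\in C^{1,1}$ we also recover the expansion $\alpha=-q\nu/d+O(1)$, now with merely bounded data (Remark \ref{rem:O1}). For $p=2$ our argument only gives the remainder $O(d^{-\eps})$. When $p>2$ we do not characterize the nonsmooth domains which carry an equilibrium, and we make no uniqueness claim in Theorem \ref{main1}(i).

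For $p=2$ and a fixed source, $\sqrt m$ is a principal Dirichlet eigenfunction, and the statements above have classical counterparts: the Doob transform \cite{Pi}, the Hopf lemma in Dini domains \cite{Wi}, its failure beyond them \cite{AN}, and Warschawski's asymptotics \cite{Wa}. For $p\ne2$ there is no such linearization, and in general $\alpha$ is not a gradient.

To prove Theorem \ref{main1}(ii) we use the vanishing discount limit with Dirichlet data, studied in smooth domains by Porretta \cite{Po}. Since the asymptotics of $\nabla u$ are not available, we obtain the admissibility of $\alpha$ from a bound on the entropy relative to Wiener measure, which uses $q\ge2$.

Theorem \ref{main2} rests on blow-up at the boundary. The asymptotics of $\nabla u$ in smooth domains are due to Porretta and V\'eron \cite{PV} and to Leonori and Porretta \cite{LP} for $p\le2$. For $p>2$, the leading term and the admissibility and optimality of the feedback were recently obtained by Nikitin \cite{Ni} through control arguments. We claim no novelty for that step (Proposition \ref{prop:C1}), for which we include a proof by the sliding method \cite{BN} valid for all $p$. The remainders for $u$ and for $m$ then follow from a single linear estimate. We prove it by scaling and a Liouville theorem, in the manner of \cite{Si}; see \cite{STV}, \cite{DJV} for related degenerate equations.

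\section{Notations and assumptions}

A domain is a connected open set, and $\Omega$ is always bounded. We fix smooth domains $\Omega_k\Subset\Omega_{k+1}$ with union $\Omega$. The exit times of $X$ from $\Omega_k$ and $\Omega$ are $\tau_k$ and $\tau=\lim\tau_k$. We write $B(x;r)$ for balls, $B_r=B(0;r)$, $\R^n_+=\{y_n>0\}$, $\jy=(1+|y|^2)^{1/2}$, and
$$
\cL_a=\Delta+a\cdot\nabla,\qquad \cD(a,\xi)=\ell(a)+a\cdot\xi+|\xi|^p .
$$
By Young's inequality $\cD\ge0$, with equality exactly when $a=-p|\xi|^{p-2}\xi$. We call $\cW$ the set of functions $v$ which belong to $W^{2,r}_{loc}(\Omega)$ for all $r<\infty$ and satisfy $\Delta v\in L^\infty_{loc}(\Omega)$.

Let $\cP(\Omega)\subset L^1(\Omega)$ be the set of probability densities, which we identify with the corresponding measures. Our assumption on the coupling is
\begin{equation}\label{F}
\begin{gathered}
\sup_{m\in\cP(\Omega)}\|F(\cdot,m)\|_\infty<\infty,\\
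m_k\to m\text{ in }L^1\ \Longrightarrow\ F(\cdot,m_k)\overset*\rightharpoonup F(\cdot,m)\text{ in }L^\infty .
\end{gathered}
\end{equation}
It covers the couplings of \cite{PR} and \cite{Sa}, including bounded local ones. For uniqueness we use the Lasry--Lions condition
\begin{equation}\label{mon}
\into\big(F(x,m)-F(x,\tilde m)\big)(m-\tilde m)\,dx\ge0\qquad\forall\,m,\tilde m\in\cP(\Omega).
\end{equation}

The rest of this section concerns $C^1$ domains only. The function $\sigma_\beta$ is nondecreasing, $\sigma_\beta\ge\omega$, and $t^{-\beta}\sigma_\beta(t)$ is nonincreasing. By Fubini's theorem, $\sigma_\beta$ satisfies the Dini condition if $\omega$ does. By concavity, $\omega(t)\ge ct$ on bounded intervals.

We use a regularized distance $\rho\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ such that $C^{-1}d\le\rho\le Cd$ and
\begin{equation}\label{rho}
|\rho/d-1|+|\nabla\rho+\nu(\bar x)|+d\,|D^2\rho|\le C\omega(d)
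\end{equation}
(compare \cite{Lie}). Near the boundary, it is obtained by gluing the affine functions $\nu(\bar x_i)\cdot(\bar x_i-x)$ with a Whitney partition of unity centered at points $x_i$. Indeed, on its own ball each of them differs from $d$ by $O(d\,\omega(d))$, and its gradient differs from $-\nu(\bar x)$ by $O(\omega(d))$.

Any $x,x'\in\Omega$ are joined by a curve of length at most $C|x-x'|$ along which $d\ge c(\de+s)$, where $\de=\min\{d(x),d(x')\}$ and $s$ is the arclength to the nearer endpoint. Hence, if $h$ is positive and nonincreasing with $h(t/2)\le Ch(t)$,
\begin{equation}\label{chain}
|\nabla g|\le h(d)\ \text{ in }\Omega\quad\Longrightarrow\quad|g(x)-g(x')|\le C\int_\de^{\de+|x-x'|}h(t)\,dt .
\end{equation}

We fix $\vartheta=\frac12\min\{1,p-1\}$ and use the scaled H\"older norm
$$
\|G\|_x=\sup_{B(x;d(x)/2)}|G|+d(x)^\vartheta\,[G]_{C^\vartheta(B(x;d(x)/2))}.
$$

Finally, a \emph{blow-up sequence} is a sequence of maps $T_jy=z_j+r_jO_jy$, where $z_j\in\partial\Omega$, $r_j\to0$, and $O_j$ is orthogonal with $O_je_n=-\nu(z_j)$. We set
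$$
\Omega^j=T_j^{-1}\Omega,\qquad d_j=r_j^{-1}d\circ T_j,\qquad\rho_j=r_j^{-1}\rho\circ T_j,\qquad x_j=T_je_n .
$$
In each fixed ball, $\Omega^j$ is eventually the epigraph of a function which tends to $0$ in $C^1$. Moreover $\rho_j\to y_n$ in $C^1_{loc}(\R^n_+)$. Every sequence with $d(x_j)\to0$ arises in this way, with $z_j=\bar x_j$ and $r_j=d(x_j)$.

\section{The Hamilton-Jacobi-Bellman equation}

In this section $f\in L^\infty(\Omega)$ is fixed, and we study
\begin{equation}\label{hjb}
-\Delta u+|\nabla u|^p+\lambda=f\qquad\text{a.e. in }\Omega .
\end{equation}
A pair $(\lambda,u)\in\R\times\cW$ is a subsolution if \eqref{hjb} holds with $\le$. The following definition replaces the boundary condition and makes sense in any domain.

\begin{defn}\label{def}
A solution $(\lambda,u)\in\R\times\cW$ of \eqref{hjb} is a \emph{constrained solution} if
\begin{itemize}
\item[(a)] $u$ is bounded below and $\alpha=-p|\nabla u|^{p-2}\nabla u$ is an admissible feedback;
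\item[(b)] there are subsolutions $(\lambda_k,v_k)$ with $v_k\in L^\infty(\Omega)$ and $\lambda_k\to\lambda$.
\end{itemize}
\end{defn}

We begin with three estimates. First, test a subsolution with $\zeta^q$, where $0\le\zeta\in C_c^1(\Omega)$. Young's inequality gives
\begin{equation}\label{energy}
\lambda\into\zeta^q+\frac12\into\zeta^q|\nabla u|^p\le\into f\zeta^q+C\into|\nabla\zeta|^q .
\end{equation}
In particular $\lambda\le\Lambda$, where $\Lambda$ depends only on $p$, on $\|f\|_\infty$ and on a ball contained in $\Omega$.

The second estimate is classical (\cite{Li}, \cite{LL-SC}). We recall a proof for bounded data, by the doubling argument of \cite{PQS}.

\begin{lem}\label{lem:grad}
If $v\in\cW$ and $\big|\Delta v-|\nabla v|^p\big|\le N$ in $B(x;R)\subset\Omega$, then $|\nabla v(x)|\le C(n,p)\,(R^{1-q}+N^{1/p})$.
\end{lem}

\begin{proof}
Replace $R$ by $\min\{R,N^{-1/q}\}$ and $v$ by $R^{q-2}v(x+R\,\cdot)$. We may then assume that the ball is $B_1$ and that $N\le1$. If the claim fails, there are $v_j$ such that
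$$
N_j=\max_{|x|\le1/2}\big(\tfrac12-|x|\big)|\nabla v_j(x)|^{p-1}\to\infty .
$$
Let $x_j$ be a maximum point, $r_j=|\nabla v_j(x_j)|^{1-p}$, and $V_j(y)=r_j^{q-2}(v_j(x_j+r_jy)-v_j(x_j))$. Then $|\nabla V_j(0)|=1$ and $|\nabla V_j|^{p-1}\le2$ in $B_{N_j/2}$. By $W^{2,r}$ estimates, a subsequence converges in $C^1_{loc}$ to a nonconstant classical solution of $\Delta V=|\nabla V|^p$ in $\R^n$. But all such solutions are constant, by Lions' Liouville theorem \cite{Li}.
\end{proof}

Thus, when $f-\lambda$ stays bounded, solutions of \eqref{hjb} satisfy $|\nabla u|\le Cd^{1-q}$. Up to additive constants, they are bounded in $W^{2,r}_{loc}$ and relatively compact in $C^1_{loc}$.

\begin{lem}\label{lem:occ}
Let $S$ be a bounded stopping time, and let $X$ solve \eqref{dyn} with $X_t\in\Omega$ for $t<S$. For every Borel set $E$,
$$
\E\int_0^S\mathbf 1_E(X_t)\,dt\le C|E|^{1/n}\Big(1+\E\int_0^S|a_t|\,dt\Big),
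$$
provided the last expectation is finite. Here $C$ depends only on $n$ and $\mathrm{diam}\,\Omega$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty(\R^n)$ with $0\le g\le1$. Its Newtonian potential $\zeta$ satisfies $\Delta\zeta=g$ and $\|\nabla\zeta\|_\infty\le C\|g\|_1^{1/n}$. By It\^o's formula,
$$
\E\int_0^Sg(X_t)\,dt\le\|\nabla\zeta\|_\infty\Big(\mathrm{diam}\,\Omega+\E\int_0^S|a_t|\,dt\Big).
$$
This proves the claim for open sets, and the general case follows by outer regularity.
\end{proof}

In particular, these processes spend no time in null sets. By mollification, It\^o's formula applies to functions of $\cW$ up to the times $S\wedge\tau_k$.

\subsection{Arbitrary domains for $p\le2$}

\begin{prop}\label{prop:sub}
Let $1<p\le2$ and let $\Omega$ be any bounded domain. Then \eqref{hjb} has a constrained solution, with $u\ge0$ and $e^{-u}\le Cw$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $A=\Lambda+1$ and $0<\de<1$. Take smooth functions $f_k\to f$ a.e., with $|f_k|\le\|f\|_\infty$. Since $p\le2$, the problem
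$$
-\Delta v+|\nabla v|^p+\de v=f_k-A\ \text{ in }\Omega_k,\qquad v=0\ \text{ on }\partial\Omega_k,
$$
has a classical solution with $|\de v|\le\|f\|_\infty+|A|$, by the method of sub- and supersolutions \cite{AC}. As $|\xi|^p-|\xi|^2\le1$,
$$
-\Delta e^{-v}=e^{-v}\big(|\nabla v|^p-|\nabla v|^2+\de v+A-f_k\big)\le C_0\,e^{-v},
$$
with $C_0$ independent of $k$ and $\de$. Let $\mathcal G$ be the Green operator of $-\Delta$ in $\Omega$, that is, the increasing limit of those of $\Omega_k$. Then $e^{-v}\le1+C_0\,\mathcal G(e^{-v}\mathbf 1_{\Omega_k})$ in $\Omega_k$. Letting $k\to\infty$ along a subsequence, we obtain a bounded $v_\de\in\cW$ with
$$
-\Delta v_\de+|\nabla v_\de|^p+\de v_\de=f-A,\qquad e^{-v_\de}\le1+C_0\,\mathcal Ge^{-v_\de}\quad\text{in }\Omega .
$$

Set $u_\de=v_\de-\inf v_\de\ge0$ and $\lambda_\de=A+\de\inf v_\de$. Both $\lambda_\de$ and $\de u_\de$ are bounded uniformly in $\de$, and
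$$
-\Delta u_\de+|\nabla u_\de|^p+\lambda_\de=f-\de u_\de\le f .
$$
So $(\lambda_\de,u_\de)$ is a bounded subsolution. Hence $\lambda_\de\le\Lambda$, which means $\inf v_\de\le-1/\de$. It follows that
\begin{equation}\label{green}
e^{-u_\de}\le e^{-1/\de}+C_0\,\mathcal Ge^{-u_\de}.
\end{equation}
Now $\sup e^{-u_\de}=1$, and $\|\mathcal Gh\|_\infty\le C\|h\|_{L^n}$ by comparison with a ball containing $\Omega$. Therefore $\|e^{-u_\de}\|_{L^n}\ge c>0$. Since $e^{-u_\de}\le1$ and $|\Omega\setminus\Omega_k|\to0$, there are $k$ and $C$ independent of $\de$ such that $\inf_{\Omega_k}u_\de\le C$.

By Lemma \ref{lem:grad}, along a sequence $\de\to0$ we have $\lambda_\de\to\lambda$ and $u_\de\to u\ge0$ in $C^1_{loc}$. The limit solves \eqref{hjb} and satisfies Definition \ref{def}(b). From \eqref{green} we get $e^{-u}\le C_0\,\mathcal G1=C_0w$.

\smallskip
\emph{Step 2.} We prove that $\alpha$ is admissible. Fix $x\in\Omega$ and $T>0$. Let $\P$ and $\P^0$ be the laws, up to time $\tau$, of the solutions of \eqref{dyn} with drifts $\alpha$ and $0$. Since $\cL_\alpha u=\lambda-f-\ell(\alpha)$,
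\begin{equation}\label{ito}
\E\,u(X_{T\wedge\tau_k})+\E\int_0^{T\wedge\tau_k}\big(\ell(\alpha)+f-\lambda\big)(X_t)\,dt=u(x).
\end{equation}
Because $u\ge0$ and $q\ge2$, this gives a constant $C_1$, independent of $k$, such that
$$
\E\,u(X_{T\wedge\tau_k})\le C_1,\qquad\frac14\,\E\int_0^{T\wedge\tau_k}|\alpha(X_t)|^2dt\le C_1 .
$$
By Girsanov's theorem, the second quantity is the entropy of $\P$ relative to $\P^0$ on the $\sigma$-field of time $T\wedge\tau_k$. The entropy inequality then gives $\P(E)\log(1/\P^0(E))\le C_1+\log2$ for all events $E$ of this $\sigma$-field.

Take $E_k=\{\tau_k\le T,\ u(X_{\tau_k})\le N\}$. By the strong Markov property,
$$
\P^0(E_k)\le e^N\,\E^0e^{-u(X_{\tau_k})}\le C_0e^N\,\E^0w(X_{\tau_k})=C_0e^N\,\E^0(\tau-\tau_k)\to0 .
$$
Hence $\P(E_k)\to0$. Since $\P(\tau\le T)\le\P(E_k)+C_1/N$, we let $k\to\infty$ and then $N\to\infty$, and find $\P(\tau\le T)=0$.
\end{proof}

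\begin{rem}
The function $w$ vanishes at all regular boundary points, so $u\to+\infty$ there. In a $C^2$ domain, $u$ is thus the blow-up solution of \cite{LL-SC} used in \cite{PR}. Blow-up at every boundary point cannot be required in general. For $n\ge2$ points are polar, so the constrained solution of a ball is also a constrained solution of the punctured ball.
\end{rem}

\subsection{Domains of class $C^1$}
Let $\Phi$ be a primitive of $\Phi'(t)=-((p-1)t)^{1-q}$ on $(0,\infty)$. Then $\Phi''=|\Phi'|^p$ and $p|\Phi'(t)|^{p-1}=q/t$.

\begin{prop}\label{prop:C1}
Let $p>1$ and let $\Omega$ be of class $C^1$. Then \eqref{hjb} has a constrained solution, bounded if $p>2$, such that
\begin{equation}\label{first}
\nabla u=\Phi'(\rho)\big(\nabla\rho+o(1)\big),\qquad\alpha=\frac q\rho\big(\nabla\rho+o(1)\big)\qquad\text{as }d\to0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We find a solution $u$, continuous from $\overline\Omega$ to $(-\infty,+\infty]$, with the following property. If $\varphi$ is $C^2$ near $x_0\in\overline\Omega$, and $u-\varphi$ has a finite local minimum at $x_0$ relative to $\overline\Omega$, then
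\begin{equation}\label{visc}
-\Delta\varphi(x_0)+|\nabla\varphi(x_0)|^p\ge-\|f\|_\infty-|\lambda| .
\end{equation}
For $p\le2$ we take the solution of Proposition \ref{prop:sub}. It tends to $+\infty$ at $\partial\Omega$, and at interior points \eqref{visc} is Bony's maximum principle \cite{Bo}.

For $p>2$ we embed $\overline\Omega$ in a large flat torus, and set $f_k=f$ in $\Omega$ and $f_k=k$ outside. The periodic problem $-\Delta u_k+|\nabla u_k|^p+\lambda_k=f_k$ is solvable in $W^{2,r}$, by Lemma \ref{lem:grad} and the Leray--Schauder theorem. At a minimum point of $u_k$ we see that $\lambda_k\ge-\|f\|_\infty$, while $\lambda_k\le\Lambda$ by \eqref{energy}. Thus $|\nabla u_k|\le Cd^{1-q}$ in $\Omega$. Since $q<2$, \eqref{chain} gives a uniform H\"older bound on $\overline\Omega$. After normalization, a subsequence converges uniformly on $\overline\Omega$ to a solution $(\lambda,u)$.

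To check \eqref{visc}, we may assume that $\varphi$ is periodic and that the minimum is strict and global on $\overline\Omega$. Let $y_k$ minimize $u_k-\varphi$ on the torus. By Bony's principle,
$$
-\Delta\varphi(y_k)+|\nabla\varphi(y_k)|^p+\lambda_k\ge\operatorname*{ess\,lim\,inf}_{y\to y_k}f_k(y).
$$
The left-hand side is bounded, so $y_k\in\overline\Omega$ for large $k$. Hence $y_k\to x_0$, and \eqref{visc} follows.

\smallskip
\emph{Step 2.} Along a blow-up sequence, set $u_j=r_j^{q-2}(u\circ T_j-u(x_j))$. Then $-\Delta u_j+|\nabla u_j|^p=O(r_j^q)$ and $|\nabla u_j|\le Cd_j^{1-q}$. Also, $u_j$ satisfies \eqref{visc} with right-hand side $-Cr_j^q$.

Let $\gamma=\max\{\frac12,2-q\}<1$. By \eqref{chain}, $|u_j|\le C_\de\jy^\gamma$ on $\{d_j\ge\de\}$. For $p\le2$ this bound improves to $C_\de\log(1+\jy)$. We claim that, for large $j$,
\begin{equation}\label{lower}
u_j\ge-C\jy^\gamma\qquad\text{in }\Omega^j .
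\end{equation}
For $p>2$ this follows from \eqref{chain}. Set $K=n+2^p+1$ and $\de_0=1/(4K)$, and for $p\le2$ consider $\psi_j=K\rho_j^2-\jy^{1/2}$. For large $j$, \eqref{rho} gives $|\nabla\rho_j|\le2$ and $\Delta(\rho_j^2)\ge1$ in $\{\rho_j<\de_0\}$. Hence $-\Delta\psi_j+|\nabla\psi_j|^p\le-K+n+2^p=-1$ there. By \eqref{visc}, the minimum of $u_j-\psi_j$ on $\{\rho_j\le\de_0\}$ is attained on $\{\rho_j=\de_0\}$. On that set $u_j-\psi_j\ge-C$ by the logarithmic bound, and \eqref{lower} follows.

\smallskip
\emph{Step 3.} A subsequence of $u_j$ converges in $C^1_{loc}(\R^n_+)$ to a classical solution $U$ of $\Delta U=|\nabla U|^p$, with $|\nabla U|\le Cy_n^{1-q}$. Let $V$ be a classical solution of the same equation in $\{y_n>-\eta\}$. Let $0<\de<\min\{\eta,\de_0\}$, and assume that $|V|\le C\jy^\gamma$ for $|y_n|\le\de$. We show that
\begin{equation}\label{slab}
\sup_{0<y_n<\de}(V-U)\le\sup_{y_n=\de}(V-U).
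\end{equation}
Let $\psi=Ky_n^2-\jy$ and $v=(1-\theta)V+\theta\psi$, with $0<\theta<1$. By convexity, $-\Delta v+|\nabla v|^p\le-\theta$ for $|y_n|\le\de$. In this slab $u_j-v\ge\theta\jy-C\jy^\gamma$, by \eqref{lower}.

Fix $y^0$ with $0<y^0_n<\de$, and choose $R>|y^0|$ so large that the last bound exceeds $(U-v)(y^0)+1$ when $|y|=R$. For large $j$, the set $\overline{\Omega^j}\cap\overline{B_R}\cap\{y_n\le\de\}$ lies in $\{y_n>-\de\}$. The minimum of $u_j-v$ on this set is not attained on $\{|y|=R\}$, so by \eqref{visc} it is attained on $\{y_n=\de\}$. Letting $j\to\infty$,
$$
(v-U)(y^0)\le\sup_{y_n=\de}(V-U)+\theta\sup_{y_n=\de}(\psi-V).
$$
The last supremum is finite, and \eqref{slab} follows as $\theta\to0$.

\smallskip
\emph{Step 4.} Let $h\in\R^n_+$ and $W=U(\cdot+h)-U$, so that $|W|\le C|h|y_n^{1-q}$. By \eqref{slab}, $\sup W=\sup_{y_n\ge\de}W$ for small $\de$. Suppose that this number is positive. Then it is approached along points whose heights stay in a compact subset of $(0,\infty)$. Translating horizontally and passing to the limit, we get a solution $\tilde U$ such that $\tilde U(\cdot+h)-\tilde U$ has a positive interior maximum. This difference solves a linear equation with locally bounded drift, so it is constant. That contradicts its decay as $y_n\to\infty$.

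Hence $W\le0$ for all $h\in\R^n_+$, and $U$ is a nonincreasing function of $y_n$ alone. Solving the ordinary differential equation, either $U'=0$ or $U'(t)=\Phi'(t+c)$ with $c\ge0$. If $U'=0$ or $c>0$, then $\Phi(y_n+\eta)-U$ is strictly decreasing for small $\eta$, contrary to \eqref{slab}. So $U'=\Phi'$. As the blow-up sequence was arbitrary, \eqref{first} holds.

It remains to check Definition \ref{def} for $p>2$. Condition (b) holds with $v_k=u$. By \eqref{first} and \eqref{rho}, $\cL_\alpha(-\log\rho)=(1-q+o(1))\rho^{-2}$ is bounded above in $\Omega$. Thus $\E[-\log\rho(X_{T\wedge\tau_k})]$ is bounded in $k$, and $\P(\tau_k\le T)\to0$.
\end{proof}

\subsection{The linearized equation}
The next two lemmas will be applied first to $u$ and then to $\log m$.

\begin{lem}\label{lem:liou}
Let $\Delta g+\frac q{y_n}\partial_ng=0$ in $\R^n_+$, and assume that $|\nabla g|\le C(y_n^{-s}+y_n^{-s'})$ with $s,s'\in(0,q)$. Then $g$ is constant.
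\end{lem}

\begin{proof}
The functions $\partial_ng$, $y_n$ and $y_n^{-q}$ all solve $\Delta v+\frac q{y_n}\partial_nv-\frac q{y_n^2}v=0$. Given $\eps>0$, the inequality $|\partial_ng|\le\eps(y_n+y_n^{-q})$ holds outside some slab $\{0<t_1<y_n<t_2\}$. In the slab, these functions and the coefficients are bounded, and the zero-order coefficient is at most $-q/t_2^2$. By the maximum principle the inequality holds there too. Thus $\partial_ng=0$. Then $\nabla g$ does not depend on $y_n$ and tends to $0$ as $y_n\to\infty$, so it vanishes.
\end{proof}

\begin{lem}\label{lem:lin}
Let $\Omega$ be of class $C^1$, let $0<\beta<s<q$, and set $\sigma=\sigma_\beta$. Let $g\in C^{1,\vartheta}_{loc}(\Omega)$ be a weak solution of
$$
\Delta g+\frac1\rho\,b\cdot\nabla g=G_0+\dive\,G,
$$
where $b$ is bounded and $b-q\nabla\rho\to0$ as $d\to0$. Assume that
$$
|\nabla g|\le Cd^{-s},\qquad|G_0|\le C\sigma(d)d^{-s-1},\qquad\|G\|_x\le C\sigma(d(x))d(x)^{-s}.
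$$
Then $\|\nabla g\|_x\le C\sigma(d(x))d(x)^{-s}$ in $\Omega$.
\end{lem}

\begin{proof}
For $\eps>0$, the number $N(\eps)=\sup_\Omega d^s|\nabla g|/(\sigma(d)+\eps)$ is finite. Suppose that $N_j=N(\eps_j)\to\infty$, and choose $x_j$ where the quotient exceeds $N_j/2$. Then $r_j=d(x_j)\to0$. Along the corresponding blow-up sequence, set
$$
g_j=\frac{r_j^{s-1}\,(g\circ T_j-g(x_j))}{N_j\,(\sigma(r_j)+\eps_j)} .
$$
We have $|\nabla g_j(e_n)|\ge\frac12$, and the monotonicity properties of $\sigma$ give $|\nabla g_j|\le d_j^{-s}\max\{1,d_j^\beta\}$.

In the equation of $g_j$, the drift converges locally uniformly to $qe_n/y_n$. The rescaled $G_0$ and $G$ are locally $O(1/N_j)$, in $L^\infty$ and $C^\vartheta$ respectively. By interior $C^{1,\vartheta}$ estimates \cite[Thm 8.32]{GT}, a subsequence converges in $C^1_{loc}$ to a nonconstant function satisfying the assumptions of Lemma \ref{lem:liou} with $s'=s-\beta$. This is impossible.

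Hence $N(\eps)$ is bounded, and $|\nabla g|\le C\sigma(d)d^{-s}$. The same interior estimates give the bound on the H\"older seminorm.
\end{proof}

\begin{prop}\label{prop:rate}
Let $u$ be given by Proposition \ref{prop:C1}, and let $0<\beta<q-1$. Then
\begin{equation}\label{rate}
\begin{gathered}
\nabla u=\Phi'(d)\big[-\nu(\bar x)+O(\sigma_\beta(d))\big],\\
\big\|\alpha-q\nabla\rho/\rho\big\|_x\le C\,\sigma_\beta(d(x))/d(x).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $g=u-\Phi(\rho)$, $\xi_t=\Phi'(\rho)\nabla\rho+t\nabla g$, and $b=-p\rho\int_0^1|\xi_t|^{p-2}\xi_t\,dt$. By \eqref{first}, $b$ is bounded and $b-q\nabla\rho\to0$. By \eqref{rho},
$$
\Delta g+\frac1\rho\,b\cdot\nabla g=\lambda-f+\Phi''(\rho)\big(|\nabla\rho|^p-|\nabla\rho|^2\big)-\Phi'(\rho)\Delta\rho=O\big(\omega(d)d^{-q}\big).
$$
Lemma \ref{lem:lin} with $s=q-1$ gives $\|\nabla g\|_x\le C\sigma_\beta(d)d^{1-q}$.

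Consequently, both $\xi=\nabla u/\Phi'(\rho)$ and $\nabla\rho$ differ from the constant unit vector $-\nu(\bar x)$ by $O(\sigma_\beta(d(x)))$ in the norm $\|\cdot\|_x$. Since $\alpha=\frac q\rho|\xi|^{p-2}\xi$, this proves \eqref{rate} near the boundary. Elsewhere it suffices to note that $\alpha\in C^\vartheta_{loc}(\Omega)$.
\end{proof}

\begin{rem}\label{rem:O1}
If $p<2$ and $\partial\Omega\in C^{1,1}$, we may take $\omega(t)=\min\{t,1\}$ and $1<\beta<q-1$. Then \eqref{rate} gives $\alpha=-q\nu(\bar x)/d+O(1)$.
\end{rem}

\section{The Fokker-Planck equation}

We first collect some facts valid in every bounded domain and for every $p>1$. We call $P^a_t$ the transition semigroup of an admissible feedback $a$.

\begin{prop}\label{prop:inv}
Let $a$ be an admissible feedback with $J(x,a;0)\le N$ for some $x\in\Omega$.

(i) There is a unique invariant probability measure $m_a$, and $P^a_t(y,E)\to m_a(E)$ for every $y\in\Omega$ and Borel set $E$. Its density is positive, belongs to $W^{1,r}_{loc}$ for all $r<\infty$, and solves $\Delta m_a=\dive(m_aa)$. Moreover $J(y,a;f)=J(y,a;0)+\into f\,dm_a$ for $f\in L^\infty(\Omega)$, and
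\begin{equation}\label{ui}
\into\ell(a)\,dm_a\le N,\qquad m_a(E)\le C(1+N)|E|^{1/n}.
\end{equation}

(ii) If $\varphi\in C^2(\Omega)$ is bounded and $(\cL_a\varphi)^-\in L^1(dm_a)$, then $\into\cL_a\varphi\,dm_a=0$. In particular this holds for $\varphi\in C^2(\R^n)$.

(iii) Let $a_k$ be locally uniformly bounded feedbacks which satisfy the same assumption, with the same $N$. Then a subsequence of $m_{a_k}$ converges, locally uniformly and in $L^1(\Omega)$, to a positive probability density. If $a_k\to a$ locally uniformly, the limit is $m_a$.
\end{prop}

\begin{proof}
(i) By Girsanov's theorem, $P_t^a\varphi(y)=\E^0[\mathcal E_t\,\varphi(X_t)\mathbf 1_{t<\tau}]$, where $X=y+\sqrt2B$ and $\mathcal E_t>0$ is the stochastic exponential associated with $a$. As $\Omega$ is connected, each $P^a_t(y,\cdot)$ is equivalent to Lebesgue measure. For continuous $\varphi$ with $0\le\varphi\le1$, Fatou's lemma shows that $P^a_t\varphi(y)$ is lower semicontinuous in $(y,a)$, with locally uniform convergence for $a$. The same holds for $1-\varphi$, and $P^a_t1=1$. So $P^a_t\varphi(y)$ is continuous in $(y,a)$ within the class of admissible feedbacks.

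By Lemma \ref{lem:occ}, the measures $\frac1T\int_0^TP^a_t(x,\cdot)\,dt$, $T\ge1$, are tight in $\Omega$. The Krylov--Bogolyubov theorem gives an invariant probability measure. Since the transition probabilities are mutually equivalent, Doob's theorem \cite[Thm 4.2.1]{DZ} gives its uniqueness and the setwise convergence. The formula for $J$ and \eqref{ui} follow, by truncation of $\ell(a)$ and by Lemma \ref{lem:occ}. The equation follows from (ii). The local regularity and positivity are standard for locally bounded drifts \cite[Ch. 1]{BKRS}.

(ii) Start the process with law $m_a$, and write
$$
\E\varphi(X_{1\wedge\tau_k})-\E\varphi(X_0)=\E\int_0^{1\wedge\tau_k}\cL_a\varphi(X_t)\,dt .
$$
The left-hand side tends to $0$. On the right, we use monotone convergence for the positive part and dominated convergence for the negative part.

(iii) Harnack's inequality and interior H\"older estimates give locally uniform convergence of a subsequence. By \eqref{ui} the convergence holds in $L^1$, and Harnack's inequality makes the limit positive. If $a_k\to a$, we pass to the limit in $\int P^{a_k}_t\varphi\,dm_{a_k}=\int\varphi\,dm_{a_k}$ and find that the limit is invariant for $a$.
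\end{proof}

\begin{prop}\label{prop:ver}
Let $(\lambda,u)$ be either a bounded subsolution or a constrained solution of \eqref{hjb}. Then $J(x,a;f)\ge\lambda$ for every admissible control. For every admissible feedback with $J(x,a;f)<\infty$,
\begin{equation}\label{gap}
J(x,a;f)\ge\lambda+\into\cD(a,\nabla u)\,dm_a .
\end{equation}
For a constrained solution, $J(x,\alpha;f)=\lambda$ and $\alpha$ is the only optimal feedback. In particular, the constrained solution is unique up to a constant added to $u$.
\end{prop}

\begin{proof}
For a subsolution, $\Delta u+a\cdot\nabla u\ge\lambda-f-\ell(a)+\cD(a,\nabla u)$. Suppose that $u$ is bounded and that the control has finite cost. It\^o's formula up to $T\wedge\tau_k$ gives, as $k\to\infty$,
$$
\lambda T+\E\int_0^T\cD(a_t,\nabla u(X_t))\,dt\le\E\int_0^T\big(\ell(a_t)+f(X_t)\big)\,dt+2\|u\|_\infty .
$$
Both inequalities follow, the second one by truncating $\cD$ and using Proposition \ref{prop:inv}(i).

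Now let $(\lambda,u)$ be a constrained solution, with $(\lambda_k,v_k)$ as in Definition \ref{def}. The first part gives $J\ge\lambda$, while \eqref{ito} and the lower bound on $u$ give $J(x,\alpha;f)\le\lambda$. Applying \eqref{gap} to $v_k$ and $\alpha$, we get $\into\cD(\alpha,\nabla v_k)\,dm_\alpha\to0$. The function $\cD(\alpha(x),\cdot)$ is coercive and vanishes only at $\nabla u(x)$, so $\nabla v_k\to\nabla u$ a.e. along a subsequence. Fatou's lemma yields \eqref{gap} for $u$. Finally, if $a$ is an optimal feedback, then $\cD(a,\nabla u)=0$, that is, $a=\alpha$.
\end{proof}

\subsection{Regularity of $m$}
For the rest of this section $\Omega$ is of class $C^1$, $u$ is the constrained solution, and $m=m_\alpha$. Since $\|\alpha\|_x\le C/d(x)$, Harnack's inequality and interior estimates give
\begin{equation}\label{harn}
\|\nabla m\|_x\le C\,m(x)/d(x).
\end{equation}
Along a blow-up sequence we set $m_j=m\circ T_j/m(x_j)$ and $\alpha_j=r_jO_j^{-1}\alpha\circ T_j$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

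\begin{lem}\label{lem:blow}
Along every blow-up sequence, $m_j\to y_n^q$ in $C^1_{loc}(\R^n_+)$, and
\begin{equation}\label{hardy}
\limsup_{j\to\infty}\int_{\Omega^j\cap B_R}d_j^{-3/2}m_j\,dy<\infty\qquad\text{for every }R .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=e^{-\jy}$ and $\varphi_j=\zeta\sqrt{\rho_j}$. By \eqref{first} and \eqref{rho},
$$
\cL_\alpha\sqrt\rho=\Big(\frac q2-\frac14+o(1)\Big)\rho^{-3/2}\qquad\text{as }d\to0 .
$$
Also $|\nabla\zeta|+|\Delta\zeta|\le C\zeta$ and $|\alpha_j|\le C/\rho_j$. Hence, for a small fixed $c>0$ and large $j$,
$$
\cL_{\alpha_j}\varphi_j\ge\tfrac18\,\zeta\rho_j^{-3/2}\ \text{ if }\rho_j<c,\qquad|\cL_{\alpha_j}\varphi_j|\le C\zeta\sqrt{\rho_j}\ \text{ if }\rho_j\ge c .
$$
On $\{\rho_j\ge c\}$ we have $m_j\le C\jy^C$, by \eqref{harn} and by \eqref{chain} applied to $\log m$. Since $\int\cL_{\alpha_j}\varphi_j\,m_j=0$ by Proposition \ref{prop:inv}(ii), we obtain \eqref{hardy}.

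By \eqref{harn}, a subsequence of $m_j$ converges in $C^1_{loc}(\R^n_+)$ to a function $M>0$, with $M(e_n)=1$ and $|\nabla M|\le CM/y_n$. By \eqref{hardy}, the integral of $m_j/d_j$ over $B_R\cap\{d_j<\eta\}$ is $O(\sqrt\eta)$ uniformly in $j$. We can therefore pass to the limit in $\int\cL_{\alpha_j}\varphi\,m_j=0$, and find
\begin{equation}\label{noflux}
\int_{\R^n_+}\Big(\Delta\varphi+\frac q{y_n}\partial_n\varphi\Big)M\,dy=0\qquad\forall\,\varphi\in C_c^2(\R^n).
\end{equation}

For $z\in\partial\R^n_+$, let $I_z(R)=\int_{\R^n_+}\chi(|y-z|/R)M\,dy$. Choose $\varphi$ with $\nabla\varphi=\chi(|y-z|/R)(y-z)$. Then \eqref{noflux} reads $RI_z'(R)=(n+q)I_z(R)$, so $I_z(R)=I_z(1)R^{n+q}$. As $I_z(R)\le I_0(3R)$ for $R\ge|z|$, the numbers $I_z(1)$ are bounded uniformly in $z$. Given $y\in\R^n_+$, take $z=(y',0)$ and $R=2y_n$. Together with $|\nabla M|\le CM/y_n$, this yields $M(y)\le Cy_n^q$.

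Thus $g=M/y_n^q$ satisfies $|\nabla g|\le C/y_n$. By \eqref{noflux}, it also solves $\Delta g+\frac q{y_n}\partial_ng=0$. Lemma \ref{lem:liou} gives $g\equiv1$.
\end{proof}

\begin{thm}\label{thm:reg}
The functions $u$, $\alpha$ and $m$ satisfy conclusions (i) and (ii) of Theorem \ref{main2}.
\end{thm}

\begin{proof}
Let $0<\beta<\min\{1,q-1\}$ and $\sigma=\sigma_\beta$. Set $g=\log(m/\rho^q)$ and $G=\alpha-q\nabla\rho/\rho$. Since $\nabla m-m\alpha=m(\nabla g-G)$ is divergence free,
$$
\Delta g+\frac{\nabla m}m\cdot\nabla g=\frac{\nabla m}m\cdot G+\dive\,G .
$$
By \eqref{harn}, $|\nabla g|\le C/d$ and $b=\rho\nabla m/m$ is bounded. By Lemma \ref{lem:blow}, $b-q\nabla\rho\to0$. In view of \eqref{rate}, Lemma \ref{lem:lin} applies with $s=1$ and gives
$$
|\nabla g|\le C\sigma(d)/d .
$$
Together with \eqref{rho} and \eqref{rate}, this proves the two expansions in (i).

By \eqref{chain}, $g=o(|\log d|)$, that is, $m=d^{\,q+o(1)}$. Then \eqref{harn} gives $\|\nabla m\|_x\le Cd(x)^{(q-1)/2}$, so $m\in C^{1,\gamma}(\overline\Omega)$ with $\gamma=\min\{\vartheta,\frac{q-1}2\}$. Also $|u|\le Cd^{1-q}$ by \eqref{chain}, so $um$ is bounded.

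Under the Dini condition, \eqref{chain} gives $|g(x)-g(x')|\le C\int_0^{|x-x'|}\sigma(t)\frac{dt}t$. Hence $g$ extends continuously to $\overline\Omega$. Conclusion (ii) follows from the identities
$$
m/d^{\,q}=(\rho/d)^qe^g,\qquad\nabla m^{1/q}=e^{g/q}\big(\nabla\rho+\tfrac1q\,\rho\nabla g\big).\qedhere
$$
\end{proof}

\subsection{Sharpness of the Dini condition}

\begin{thm}\label{thm:sharp}
The density $m$ satisfies conclusion (iii) of Theorem \ref{main2}.
\end{thm}

\begin{proof}
\emph{Step 1.} Since $\omega(2t)/\omega(t)\to1$, we have $\omega(ts)\le Cs^{\beta/2}\omega(t)$ for $s\ge1$, and so $\sigma_\beta\le C\omega$. Near the origin, \eqref{rate} therefore gives
\begin{equation}\label{near}
\nabla u=\Phi'(d)\big[e_n+O(\omega(|x|))\big],\qquad\alpha=\frac qd\big[e_n+O(\omega(|x|))\big].
\end{equation}
As $x_n=d+O(|x|\omega(|x|))$, it follows that
\begin{equation}\label{dom}
|\alpha\cdot x-q|\le C\,r\,\omega(r)/d\qquad\text{in }\Omega\cap B_{2r}.
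\end{equation}
Let $I(r)=\into\chi(|x|/r)\,dm$. Proposition \ref{prop:inv}(ii), with $\nabla\varphi=\chi(|x|/r)\,x$, gives
\begin{equation}\label{freq}
r\frac d{dr}\log\frac{I(r)}{r^{n+q}}=\frac1{I(r)}\into\chi(|x|/r)\,(\alpha\cdot x-q)\,dm .
\end{equation}
We shall prove that the right-hand side is $(\iota\kappa+o(1))\,\omega(r)$. By Lemma \ref{lem:blow}, $I(r)/(r^nm(re_n))$ has a finite positive limit as $r\to0$. The theorem then follows by integrating \eqref{freq}.

\smallskip
\emph{Step 2.} Take $T_jy=r_jy$ with $r_j\to0$, and let $\eps_j=\omega(r_j)$. Then $d_j=y_n-\iota\eps_j|y_1|+o(\eps_j)$ locally uniformly in $\R^n_+$. With $u_j$ as in Proposition \ref{prop:C1}, set
$$
Z_j=\eps_j^{-1}\big(u_j-\Phi(y_n)+\Phi(1)\big).
$$
By \eqref{near}, $\nabla Z_j$ is locally bounded. Moreover $Z_j$ solves a linear equation whose drift tends to $qe_n/y_n$ and whose right-hand side is $O(r_j^q/\eps_j)=o(1)$. Along a subsequence, $Z_j\to Z$ in $C^1_{loc}(\R^n_+)$. Using \eqref{near} and $\omega(r_j|y|)/\eps_j\to1$, we get
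\begin{equation}\label{Z}
\dive(y_n^q\nabla Z)=0,\qquad\big|\nabla Z+\iota\,\Phi''(y_n)|y_1|e_n\big|\le Cy_n^{1-q}\quad\text{in }\R^n_+ .
\end{equation}
By Lemma \ref{lem:liou}, these two properties determine $\nabla Z$. We now compute it.

Write $(y_1,y_n)=\varrho(\cos\theta,\sin\theta)$ with $0<\theta<\pi$, and let
$$
\Theta(\theta)=-1+c\int_0^\theta\sin^{q-2}s\,ds,\qquad c=2\Big(\int_0^\pi\sin^{q-2}s\,ds\Big)^{-1},
$$
$$
Y=y_n^{1-q}\Big[\Theta\,e_1+\big(\Theta'+(1-q)\Theta\cot\theta\big)e_n\Big].
$$
From $\partial_1\Theta=-cy_n^{q-1}\varrho^{-q}$ and $\partial_n\Theta=cy_1y_n^{q-2}\varrho^{-q}$ we find
$$
\partial_nY_1=\partial_1Y_n=(1-q)y_n^{-q}\Theta+cy_1y_n^{-1}\varrho^{-q},
$$
$$
\partial_n(y_n^qY_n)=-\partial_1(y_n^qY_1)=cy_n^q\varrho^{-q}.
$$
So $Y$ is a gradient and $\dive(y_n^qY)=0$. Furthermore, the function $\Theta'+(1-q)(\Theta+\mathrm{sign}\,y_1)\cot\theta$ is bounded. Indeed, near $\theta=0$ it equals
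$$
c\Big(\sin^{q-2}\theta-(q-1)\cot\theta\int_0^\theta\sin^{q-2}s\,ds\Big)=O(\theta^q),
$$
and the endpoint $\theta=\pi$ is symmetric. Since $\Phi''(t)=(1-q)\Phi'(t)/t$, the field $-\iota(p-1)^{1-q}Y$ has both properties \eqref{Z}. Therefore
$$
\nabla Z=\iota\,\Phi'(y_n)\Big[\Theta\,e_1+\big(\Theta'+(1-q)\Theta\cot\theta\big)e_n\Big].
$$

\smallskip
\emph{Step 3.} We linearize $\alpha_j=-p|\nabla u_j|^{p-2}\nabla u_j$ at $\Phi'(y_n)e_n$. Locally uniformly in $\R^n_+$,
$$
\frac{\alpha_j\cdot y-q}{\eps_j}\to-p|\Phi'(y_n)|^{p-2}\big(y_1\partial_1Z+(p-1)y_n\partial_nZ\big)=\iota\,p\,\Theta'(\theta),
$$
where the terms in $\Theta$ cancel because $(p-1)(q-1)=1$. By \eqref{dom}, the quotient is bounded by $C/d_j$ in $\Omega^j\cap B_2$. Hence Lemma \ref{lem:blow} allows us to pass to the limit in the integrals. The right-hand side of \eqref{freq} at $r=r_j$, divided by $\eps_j$, tends to
$$
\iota\,p\,\frac{\int_{\R^n_+}\chi(|y|)\,\Theta'(\theta)\,y_n^q\,dy}{\int_{\R^n_+}\chi(|y|)\,y_n^q\,dy}=\iota\,p\,\frac{\int_0^\pi\Theta'(\theta)\sin^q\theta\,d\theta}{\int_0^\pi\sin^q\theta\,d\theta}=\iota\kappa .
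$$
The limit does not depend on the sequence, which completes the proof.
\end{proof}

\section{The Mean Field Games system}

We now combine the previous results, starting with the cases in which the individual problem has an optimal feedback.

\begin{thm}\label{thm:mfg}
Assume \eqref{F}, and assume that $p\le2$ or that $\Omega$ is of class $C^1$. Then an equilibrium exists, and it is unique under \eqref{mon}. In every equilibrium $(\alpha,m)$, the feedback $\alpha$ is that of the constrained solution with $f=F(\cdot,m)$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:sub} and \ref{prop:C1}, each $f\in L^\infty(\Omega)$ has a constrained solution. Let $m[f]$ be the invariant density of its feedback. By Proposition \ref{prop:ver}, the last assertion holds, and equilibria correspond exactly to fixed points of $\Psi(m)=m[F(\cdot,m)]$.

Consider two sources $f_1,f_2$ and the associated $\lambda_i,u_i,\alpha_i,m_i$. By Propositions \ref{prop:inv}(i) and \ref{prop:ver},
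\begin{align*}
\lambda_2+\into(f_1-f_2)\,dm_2&=J(x,\alpha_2;f_1)\ge\lambda_1+\into\cD(\alpha_2,\nabla u_1)\,dm_2,\\
\lambda_1+\into(f_2-f_1)\,dm_1&=J(x,\alpha_1;f_2)\ge\lambda_2 .
\end{align*}
Adding these, we get
\begin{equation}\label{LLineq}
\into\cD(\alpha_2,\nabla u_1)\,dm_2\le\into(f_1-f_2)(m_2-m_1)\,dx .
\end{equation}
For two equilibria, the right-hand side is nonpositive under \eqref{mon}. Then $\alpha_1=\alpha_2$ and $m_1=m_2$, which proves uniqueness.

For existence, let $f_k$ be bounded in $L^\infty$, and let $\alpha_k$, $m_k$ be the associated feedbacks and densities. The ergodic constants lie between $-\sup\|f_k\|_\infty$ and $\Lambda$, so the costs $J(x,\alpha_k;0)$ are bounded. By Lemma \ref{lem:grad} and Proposition \ref{prop:inv}(iii), along a subsequence $\alpha_k\to\bar\alpha$ locally uniformly, and $m_k\to\bar m>0$ locally uniformly and in $L^1$. Thus $\Psi$ has relatively compact range in $L^1$.

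Suppose in addition that $f_k\overset*\rightharpoonup f$, and let $u,\alpha$ correspond to $f$. By \eqref{LLineq},
$$
\into\cD(\alpha_k,\nabla u)\,dm_k\le\into(f-f_k)(m_k-m[f])\,dx\to0 .
$$
Hence $\bar\alpha=\alpha$, and $\bar m=m[f]$ by Proposition \ref{prop:inv}(iii). So $\Psi$ is continuous on the closed convex set $\cP(\Omega)\subset L^1(\Omega)$, and Schauder's theorem gives a fixed point.
\end{proof}

Theorem \ref{main2} follows from Theorems \ref{thm:mfg}, \ref{thm:reg} and \ref{thm:sharp}. Theorem \ref{thm:mfg} and Propositions \ref{prop:sub} and \ref{prop:ver} also give Theorem \ref{main1} for $p\le2$. It remains to treat arbitrary domains when $p>2$.

\begin{proof}[Proof of Theorem \ref{main1}(i) for $p>2$]
We extend densities on $\Omega_k$ by zero and apply Theorem \ref{thm:mfg} in $\Omega_k$. This gives $(\lambda_k,u_k,\alpha_k,m_k)$, with sources $f_k=F(\cdot,m_k)$. The bounds used in the last proof, including \eqref{ui}, are uniform in $k$. Along a subsequence, and after normalizing $u_k$, we have $\lambda_k\to\lambda$, $u_k\to u$ in $C^1_{loc}$, and $m_k\to m>0$ in $L^1(\Omega)$. By \eqref{F}, $f_k\overset*\rightharpoonup f=F(\cdot,m)$. So $(\lambda,u,m)$ solves \eqref{mfg}, with the stated local regularity.

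Fix $x\in\Omega$. For large $k$, the control $\alpha_k(X_t)$ is admissible from $x$, and
$$
J(x,\alpha_k;f)=\lambda_k+\into(f-f_k)\,m_k\,dx\to\lambda .
$$

For the opposite inequality, let $0<\eps<1$ and let $\psi$ be a primitive of $(1-\eps)\exp(-\eps\sqrt{1+t^2})$. Then $\psi$ is bounded, $|\psi''|\le\eps\psi'$, and $1-(\psi')^{p-1}\ge\eps$. Since $|\xi|^2\le1+|\xi|^p$, the function $v=\psi(u)$ satisfies
\begin{align*}
-\Delta v+|\nabla v|^p&=\psi'\,(f-\lambda)-\psi'\big(1-(\psi')^{p-1}\big)|\nabla u|^p-\psi''|\nabla u|^2\\
&\le\psi'(u)(f-\lambda)+\eps .
\end{align*}
Thus $(\lambda,v)$ is a bounded subsolution for the source $f+g_\eps$, where $g_\eps=\eps+\|f-\lambda\|_\infty(1-\psi'(u))$. By Proposition \ref{prop:ver}, $J(x,a;f+g_\eps)\ge\lambda$ for every admissible control. The functions $g_\eps$ are uniformly bounded and tend to $0$ locally uniformly. If $a$ has finite cost, Lemma \ref{lem:occ} gives $J(x,a;f+g_\eps)\to J(x,a;f)$. Hence $J(x,a;f)\ge\lambda$.
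\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
Since $1<q<2$, there is a compact set $K\subset B_{1/2}$ whose Hausdorff dimension lies strictly between $n-2$ and $n-q$. We use two classical facts. A compact set of dimension larger than $n-2$ is not polar for Brownian motion \cite[Ch. 8]{MP}. A compact set of dimension smaller than $n-q$ has zero $q$-capacity \cite[\S4.7]{EG}. The second fact provides smooth functions $0\le\eta_k\le1$ which vanish near $K$, with $\eta_k\to1$ a.e. and $\nabla\eta_k\to0$ in $L^q$.

Let $\Omega=B_1\setminus K$, which is connected because $\mathcal H^{n-1}(K)=0$. We show that no $f\in L^\infty(\Omega)$ has an optimal feedback. Let $(\lambda,u)$ be given by part (i) with $F\equiv f$, so that $\lambda$ is the optimal value in $\Omega$. Let $(\lambda_*,u_*)$ be the constrained solution in $B_1$, with feedback $\alpha_*$ and density $m_*$.

We claim that $\lambda\le\lambda_*$. Using $\zeta\eta_k$ in \eqref{energy}, with $0\le\zeta\in C_c^1(B_1)$, we get $\nabla u\in L^p_{loc}(B_1)$. Almost every line parallel to a coordinate axis misses $K$, so the truncations of $u$ belong to $W^{1,p}_{loc}(B_1)$. By Poincar\'e's inequality, so does $u$. Testing the equation with $\zeta\eta_k$ and letting $k\to\infty$, we see that \eqref{hjb} holds in the sense of distributions in $B_1$.

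Let $u_\eps$, $f_\eps$ be mollifications, and let $t=1-2\eps$. By Jensen's inequality, $(t^q\lambda,\,t^{q-2}u_\eps(t\,\cdot))$ is a bounded subsolution in $B_1$ for the source $\tilde f=t^qf_\eps(t\,\cdot)$. Hence
$$
t^q\lambda\le J(x,\alpha_*;\tilde f)=\lambda_*+\int_{B_1}(\tilde f-f)\,dm_* ,
$$
and the claim follows as $\eps\to0$.

Suppose now that $a$ is an optimal feedback in $\Omega$. Since $u_*$ is bounded, \eqref{gap} applies to its restriction to $\Omega$ and gives
$$
\lambda_*\ge\lambda=J(x,a;f)\ge\lambda_*+\into\cD(a,\nabla u_*)\,dm_a .
$$
So $a=\alpha_*$ in $\Omega$, and $a$ is bounded in $B_{3/4}\setminus K$. By Girsanov's theorem, the process started in $B_{3/4}\setminus K$ hits the nonpolar set $K$ with positive probability. This contradicts the admissibility of $a$.
\end{proof}

\begin{rem}\label{rem:feed}
The optimal value does not change if only admissible feedbacks are allowed. This is clear for $p\le2$. For $p>2$, let $(\alpha_k,m_k)$ be as in the proof of Theorem \ref{main1}(i), extended by zero. Let $(u_0,\alpha_0,m_0)$ be the constrained solution, feedback and density in $\Omega$ for the exponent $2$ and the source $0$. With a mollifier $\eta_\eps$ and $\eps$ small, define $\tilde m$ and $\tilde a\in C(\Omega;\R^n)$ by
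$$
(\tilde m,\tilde m\tilde a)=(1-\eps)\,(m_k,m_k\alpha_k)*\eta_\eps+\eps\,(m_0,m_0\alpha_0).
$$
The field $\tilde a-\alpha_0$ has compact support, so $\tilde a$ is admissible by Girsanov's theorem. Also $\cL_{\tilde a}u_0\le C-\frac14|\tilde a|^2$, so the time averages of $\E|\tilde a(X_t)|^2$ are bounded.

By Proposition \ref{prop:inv}(ii), $\Delta\tilde m=\dive(\tilde m\tilde a)$. For a nonexplosive diffusion, a probability solution of the stationary equation is invariant (Echeverr\'ia's theorem, \cite[Ch. 4, Thm 9.17]{EK}), so $\tilde m=m_{\tilde a}$. As $q<2$, uniform integrability gives $J(x,\tilde a;f)=\into(\ell(\tilde a)+f)\,d\tilde m$. By the convexity of $(m,\xi)\mapsto m\,\ell(\xi/m)$, the upper limit of this quantity as $\eps\to0$ is at most $J(x,\alpha_k;f)$, which tends to the optimal value.
\end{rem}

\end{document}
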